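# A covariance proof of Balázs's theorem on multiple shocks in the bricklayers' model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balázs (2004) showed that inhomogeneous product measures evolve into linear combinations of such measures in the exponential bricklayers' model, and in no other bricklayers' model. We derive both halves of the theorem from one covariance formula. The proof has no boundary terms and uses neither the Gaussian form of the marginals nor any identity for the partition function. It also gives a stronger converse than the original argument.

## 1. The theorem

Let $\delta_i\in\mathbb Z^{\mathbb Z}$ be the unit vector at site $i$. A *test function* is a bounded function $\varphi$ of finitely many coordinates of $\omega\in\mathbb Z^{\mathbb Z}$. The generator is

$$
L\varphi(\omega)=\sum_{i\in\mathbb Z}\big[r(\omega_i)+r(-\omega_{i+1})\big]\big[\varphi(\omega-\delta_i+\delta_{i+1})-\varphi(\omega)\big].\tag{1}
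$$

Put $\bar\theta=\liminf_{n\to\infty}\log r(n)$. As in [1], formula (1) covers two classes of processes on $I^{\mathbb Z}$.

* **Bricklayers' models.** Here $I=\mathbb Z$, $r>0$, $r(z)r(1-z)=1$ and $\bar\theta>0$. A parameter $s$ is *admissible* if $|s|<\bar\theta$. The model is *exponential*, with parameter $\beta>0$, if $r(z)=e^{\beta(z-1/2)}$. In that case every real $s$ is admissible.
* **Totally asymmetric nearest-neighbour zero range processes.** Here $I=\{0,1,2,\dots\}$, $r(z)>0$ for $z\ge1$, and $r(z)=0$ for $z\le0$. A parameter $s$ is *admissible* if $s<\bar\theta$.

For admissible $s$, define the probability measure

$$
\mu_s(z)=\frac1{Z(s)}\,\frac{e^{sz}}{r(1)r(2)\cdots r(|z|)}\quad(z\in I),\qquad \mu_s(z)=0\quad(z\notin I).
$$

The definition gives

$$
r(z)\mu_s(z)=e^{s}\mu_s(z-1)\qquad(z\in\mathbb Z).\tag{2}
$$

Summing over $z$ shows that $r(z)$ has mean $e^s$ under $\mu_s$. In a bricklayers' model $\mu_s(-z)=\mu_{-s}(z)$, so $r(-z)$ has mean $e^{-s}$. In a zero range process $r(-z)=0$ on $I$. In particular, all rates are integrable.

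A *profile* is any sequence $\theta=(\theta_i)_{i\in\mathbb Z}$ of admissible parameters. Its *steps* are the nonzero differences $\theta_i-\theta_{i+1}$. A *step profile* has at least one step and only finitely many. Let $\mu^\theta=\bigotimes_i\mu_{\theta_i}$, with expectation $E^\theta$ and covariance $\operatorname{Cov}^\theta$.

We write $\mu^\theta L$ for the functional $\varphi\mapsto E^\theta[L\varphi]$ on test functions. This is what the formal derivative $\frac{d}{dt}\mu^\theta$ means in [1]. Balázs's evolution equation is

$$
\mu^\theta L=\sum_i\big(e^{\theta_i}-e^{\theta_{i+1}}\big)\big(\mu^{\theta+\beta\delta_{i+1}}-\mu^\theta\big)+\sum_i\big(e^{-\theta_{i+1}}-e^{-\theta_i}\big)\big(\mu^{\theta-\beta\delta_i}-\mu^\theta\big).\tag{E}
$$

On any given test function, only finitely many terms are nonzero.

**Theorem 1.**

**(a)** In the exponential bricklayers' model with parameter $\beta$, equation (E) holds for every profile $\theta$.

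**(b)** Suppose that in a bricklayers' model, for even one step profile $\theta$, the functional $\mu^\theta L$ is a finite linear combination of measures $\mu^\sigma$. Then the model is exponential.

**(c)** In a zero range process, (E) holds for no step profile and no $\beta\in\mathbb R$, whether or not its second sum is kept.

This contains the main theorem of [1], Theorem 4.1 there. We treat both versions of (E) in (c) because [1] obtains its zero range formulas by dropping the terms in $e^{-\theta}$.

## 2. Previous proofs, and what is new

The simplest previous proof that I know is the original one [1, Section 5]. It is elementary and rests on two lemmas.

* Lemma 5.1 expresses $\mu^\theta L$ through *translates* of $\mu^\theta$. It restricts to a window, sums by parts, and absorbs four boundary terms back into the sums.
* Lemma 5.3 determines when a translate of $\mu_s$ is another $\mu_{s'}$. For the exponential model it writes $\mu_s$ as a discrete Gaussian and uses the periodicity of the Gaussian sum to derive a functional equation for $Z$.

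Later papers add second class particles, which requires longer computations with a coupled generator. Balázs, Farkas, Kovács and Rákos [2] prove a coupled version of (E) for nonincreasing step profiles with steps in $\beta\mathbb Z$. Balázs, Duffy and Pantelli [3] classify the attractive zero range processes that have such coupled shocks. Balázs [4] extends [2] to intervals with boundaries.

The proof below expresses $\mu^\theta L$ through *reweightings* of $\mu^\theta$ by the rates, in place of translates. This has three effects.

1. **The second lemma is no longer needed.** Reweighting an exponential family by an exponential shifts its parameter by definition. There is nothing to prove about Gaussians or about $Z$.
2. **No boundary terms arise.** Once the test function is centred, every sequence in the computation has finite support.
3. **The converse follows from the same formula, and is stronger.** The argument in [1] shows that a translated marginal is not itself some $\mu_{s'}$. It does not exclude other linear combinations. Part (b) excludes all finite ones, with arbitrary profiles and arbitrary real coefficients.

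The change of variables that we use is the standard computation of an adjoint generator. It appears in stationarity proofs [5, Proposition 3.1], in the relative entropy method [6], and in [2, 3]. Exponential reweighting is used in [3] to compute ratios of partition functions. What is new is the reduction of the whole theorem to formula (3) below, and the stronger converse (b). The proof of Theorem 1 uses no outside result.

## 3. Proof of Theorem 1

**Covariance formula.** *In both classes of models, for every profile $\theta$ and every test function $\varphi$,*

$$
E^\theta[L\varphi]=\sum_i\big(e^{\theta_i-\theta_{i+1}}-1\big)\operatorname{Cov}^\theta\!\big(\varphi,\ r(\omega_{i+1})+r(-\omega_i)\big).\tag{3}
$$

*Proof.* Neither side changes when a constant is added to $\varphi$, so assume $E^\theta\varphi=0$. By independence,

$$
A_i=E^\theta[r(\omega_i)\varphi]\qquad\text{and}\qquad B_i=E^\theta[r(-\omega_i)\varphi]
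$$

vanish for all but finitely many $i$.

A jump across the bond $(i,i+1)$ that ends at $(x,y)\in I^2$ starts from $(x+1,y-1)$. By (2),

$$
\big[r(x+1)+r(1-y)\big]\frac{\mu_{\theta_i}(x+1)\,\mu_{\theta_{i+1}}(y-1)}{\mu_{\theta_i}(x)\,\mu_{\theta_{i+1}}(y)}
=e^{\theta_i-\theta_{i+1}}\Big[r(y)+\frac{r(y)r(1-y)}{r(x+1)}\Big].
$$

The last fraction equals $r(-x)$ in both classes. Changing variables from the configuration before the jump to the one after it, we see that the $i$-th term of (1) has expectation

$$
e^{\theta_i-\theta_{i+1}}(A_{i+1}+B_i)-(A_i+B_{i+1}).\tag{4}
$$

Sum over $i$, and use $\sum_i(A_i+B_{i+1})=\sum_i(A_{i+1}+B_i)$. ∎

**Proof of (a).** Since $r$ is exponential, the measure $r(\pm z)\mu_s(z)$ is proportional to $\mu_{s\pm\beta}(z)$. Its total mass is $e^{\pm s}$. Hence

$$
\operatorname{Cov}^\theta\big(\varphi,r(\pm\omega_j)\big)=e^{\pm\theta_j}\big(E^{\theta\pm\beta\delta_j}\varphi-E^\theta\varphi\big).
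$$

Substituting this in (3) gives (E). ∎

**Proof of (b).** Shift the lattice so that the last step of $\theta$ lies between sites $0$ and $1$. Then $\theta_0\ne\theta_1=\theta_2$. Take $\varphi=\mathbf 1\{\omega_1=z\}$ with $z\in I$. Only the term $i=0$ contributes to (3), so

$$
E^\theta[L\varphi]=\big(e^{\theta_0-\theta_1}-1\big)\big(r(z)-e^{\theta_1}\big)\mu_{\theta_1}(z).\tag{5}
$$

For any profile $\sigma$, the function $z\mapsto E^\sigma\varphi=\mu_{\sigma_1}(z)$ is a constant multiple of $e^{(\sigma_1-\theta_1)z}\mu_{\theta_1}(z)$. The hypothesis and (5) therefore give

$$
r(z)=\sum_{k=1}^n c_ke^{\lambda_kz}\quad(z\in I),\qquad c_k\neq0,\quad\lambda_1<\dots<\lambda_n.\tag{6}
$$

As $z\to+\infty$,

$$
1=r(z)r(1-z)\sim c_1c_ne^{\lambda_1}e^{(\lambda_n-\lambda_1)z}.
$$

Thus $n=1$ and $c_1^2e^{\lambda_1}=1$. Since $r>0$, we get $r(z)=e^{\lambda_1(z-1/2)}$. Finally, $\lambda_1>0$ because $\bar\theta>0$. ∎

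**Proof of (c).** Place $\theta$ and choose $\varphi$ as in (b). Formula (5) still holds. On $\varphi$, the second sum in (E) vanishes, and the first equals $(e^{\theta_0}-e^{\theta_1})(\mu_{\theta_1+\beta}(z)-\mu_{\theta_1}(z))$. So (E) would give

$$
r(z)\mu_{\theta_1}(z)=e^{\theta_1}\mu_{\theta_1+\beta}(z).
$$

At $z=0$ the left side is zero and the right side is positive. ∎

This completes the proof of Theorem 1.

## 4. Two by-products

Neither result in this section is needed for Theorem 1.

### 4.1. The scope of the zero range clause

The zero range exclusion in [1] must be read as a statement about equation (E), as in (c). That is what the argument in [1] addresses. If arbitrary coefficients are allowed, the exclusion is false, as the examples in [3] already show. Formula (3) identifies all the exceptions. I have not found this classification in the literature.

**Proposition 2.** *Let $\theta$ be a step profile for a zero range process. Then $\mu^\theta L$ is a finite linear combination of measures $\mu^\sigma$ if and only if $r$ has the form (6) on $I=\{0,1,2,\dots\}$.*

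*Proof.* The derivation of (6) applies unchanged and gives necessity.

Conversely, assume (6), and let $s$ be admissible. Then every $s+\lambda_k$ is admissible: either $\lambda_n\le0$, or $r(z)\to\infty$ and $\bar\theta=\infty$. So $r(z)\mu_s(z)$ is a linear combination of the measures $\mu_{s+\lambda_k}(z)$. Substitute this in (3), where $r(-\omega_i)=0$. ∎

For example, if $r(z)=1-q^z$ on $I$ with $0<q<1$, then comparing total masses gives $r\mu_s=\mu_s-(1-e^s)\mu_{s+\log q}$. Hence

$$
\mu^\theta L=\sum_i\big(1-e^{\theta_{i-1}-\theta_i}\big)\big(1-e^{\theta_i}\big)\big(\mu^{\theta+(\log q)\delta_i}-\mu^\theta\big).
$$

These are the shock rates found in [3].

### 4.2. Positive times

Equation (E) is formal in [1], which assumes that the infinite system exists. The system was later constructed in [5]. The covariance form gives a short justification of the usual random walk interpretation of (E).

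Consider the exponential model. Let $L_N$ be (1) with the sum restricted to $-N\le i<N$. We use only the following existence statement [5, Section 3.1 and Theorems 2.2 and 2.4].

> The chain generated by $L_N$ does not explode. Let $S_N(t)$ be its semigroup and $S(t)$ that of the infinite system. Then $S_N(t)\varphi(\omega)\to S(t)\varphi(\omega)$ for every $t\geq 0$, every test function $\varphi$, and every $\omega$ with $\limsup_n n^{-1}\sum_{|i|\le n}|\omega_i|<\infty$.

For a function $u$ of the profile, define

$$
Qu(\theta)=\sum_i(e^{\theta_i}-e^{\theta_{i+1}})\big[u(\theta+\beta\delta_{i+1})-u(\theta)\big]+\sum_i(e^{-\theta_{i+1}}-e^{-\theta_i})\big[u(\theta-\beta\delta_i)-u(\theta)\big].
$$

**Proposition 3.** *Let $\varphi$ be a test function and put $u_t(\theta)=E^\theta[S(t)\varphi]$. For every profile $\theta$ with finitely many steps,*

$$
u_t(\theta)=u_0(\theta)+\int_0^tQu_\tau(\theta)\,d\tau.\tag{7}
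$$

*If moreover all steps are positive integer multiples of $\beta$, then the law of the process at time $t$, started from $\mu^\theta$, is the mixture $\sum_\sigma e^{tQ}(\theta,\sigma)\mu^\sigma$.*

*Proof.* Take $N$ so large that all steps of $\theta$ occur at indices $-N\le i<N$. Summing (4) over these indices, and reweighting as in (a), gives for every test function $\psi$

$$
E^\theta[L_N\psi]=Q\big(\sigma\mapsto E^\sigma\psi\big)(\theta)+\operatorname{Cov}^\theta(\psi,g_N),
$$

where $g_N=r(\omega_N)-r(\omega_{-N})+r(-\omega_{-N})-r(-\omega_N)$.

Apply this to $\psi=S_N(\tau)\varphi$, which is a test function bounded by $\|\varphi\|_\infty$. Put $u^N_t(\theta)=E^\theta[S_N(t)\varphi]$. Since the rates are integrable, Kolmogorov's backward equation and Fubini's theorem give

$$
u^N_t(\theta)=u_0(\theta)+\int_0^t\Big[Qu^N_\tau(\theta)+\operatorname{Cov}^\theta\big(S_N(\tau)\varphi,g_N\big)\Big]d\tau.
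$$

By the existence statement and the law of large numbers, $S_N(\tau)\varphi\to S(\tau)\varphi$ in $L^2(\mu^\sigma)$ for every $\sigma$ with finitely many steps. The variables $g_N$, $N\geq1$, are independent. Their variances are bounded, because each $\mu_s$ has all exponential moments and $\theta$ takes finitely many values. By Bessel's inequality, $g_N-E^\theta g_N\to0$ weakly in $L^2(\mu^\theta)$.

The covariance above therefore tends to zero, and it is bounded uniformly in $N$ and $\tau$. Dominated convergence gives (7).

For the last assertion, consider the countable set of nonincreasing profiles with steps in $\beta\mathbb Z$ and the same limits at $\pm\infty$ as $\theta$. On this set the jump rates of $Q$ are nonnegative, and jumps of positive rate stay in the set. The total jump rate telescopes to a finite constant. So $Q$ is a bounded Markov generator there, and the only bounded solution of (7) is $u_t=e^{tQ}u_0$. Since test functions determine measures, the assertion follows. ∎
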